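\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\fp}{\mathrm{fp}\!\!\int}
\newcommand{\NLO}{\sigma_{\rm NLO}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf Comparison of Slicing and Subtraction Predictions for\\[2pt]
Jet Photoproduction to All Powers of the Cut-Off}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract:}
Next-to-leading order calculations of jet photoproduction by phase space slicing and by subtraction have been found numerically to agree within 5\%. We determine the difference between the methods analytically. For one slicing parameter $y$ we derive its asymptotic expansion to all powers. The result holds for any number of jets, for all direct and resolved channels, and for the $k_T$ algorithm with sharp cuts. It requires a transversality condition on the cuts, which we verify for the ZEUS dijet selection. We reduce the coefficients of $\sqrt y$ and $y\ln y$ to Born-level quantities. For three or more jets only integer powers occur. For dijets with a cut on the leading jet, both the one- and the two-cut-off method have the same square-root term. Reweighting the sliced events removes any prescribed number of powers.
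\end{quotation}

\section{Introduction}
\label{sec:1}

Jet photoproduction is one of the few probes of the gluon content of the photon, and it is receiving new attention ahead of the Electron-Ion Collider \cite{EIC}. At next-to-leading order (NLO), its soft and collinear singularities have been treated by subtraction \cite{FR}, by slicing with two cut-offs \cite{HO}, and by slicing with one invariant mass cut-off \cite{KK}. Harris, Klasen and Vossebeld \cite{HKV} compared the three programs for the ZEUS cuts. Their NLO dijet results mostly agreed within the Monte Carlo errors, with differences of up to 5\% in some regions. Three-jet results were compared at leading order (LO). Such a test leaves open how far apart correct implementations of the methods should be.

This distance is given by the power corrections in the cut-off, which have since been studied mainly for $N$-jettiness and $q_T$ slicing. For colour-singlet production the first subleading power is known at NLO \cite{Moult,BLP,singlet,AMP1}, and higher powers of a $q_T$ cut are known for inclusive rates \cite{COR}. For final states with jets, the leading logarithm of the first subleading power was treated in \cite{BLP,BIP}. The most complete calculation we know of is that of Agarwal, Melnikov and Pedron \cite{AMP2}. It gives the full first subleading power with the $k_T$ algorithm for one channel with one jet, $q\bar q\to\gamma+{\rm jet}$, and for observables that depend analytically on the slicing variable. Its authors name arbitrary processes as the goal. Cuts on two-body colour-singlet final states are known to produce square roots of the cut-off \cite{ET}, which can be captured through recoil \cite{recoil} or avoided by changing the cuts \cite{SS}.

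Here we obtain all powers of the cut-off, with their logarithmic and non-logarithmic coefficients, for any number of jets and all channels. Observables that generate square roots are included. Section~\ref{sec:2} describes the three methods by a single function and derives the expansion. In Sect.~\ref{sec:3} we evaluate its first term for three and more jets, and in Sect.~\ref{sec:4} for dijets. Section~\ref{sec:5} shows how to remove the corrections and states the limits of the analysis, and Sect.~\ref{sec:6} concludes.

\section{Theoretical Methods and Their Difference at NLO}
\label{sec:2}

The methods differ only in their treatment of real emission. For $N\ge2$ jets it reads
\begin{equation}
d\sigma_R=\sum dx_a\,dx_b\,\frac{f_a(x_a)f_b(x_b)}{2s}\,d\Phi_{N+1}\,|\cM|^2\,S .
\end{equation}
Here $f_a$ is the density in the electron of a photon (direct) or of a parton (resolved), including the window in the photon energy, and $f_b$ is a density in the proton. All partons are massless, $s_{ij}=2p_i\cdot p_j$, and $s=s_{ab}$. The infrared-safe measurement function $S$ demands $N$ jets above some transverse energy. Jets are defined by the $k_T$ algorithm with radius $R$, with $E_T$-weighted or four-momentum recombination. In the latter case $E_T$ denotes the transverse momentum.

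We split $d\sigma_R$ into sectors $(i,k)$, where $k$ is a final parton and $i$ is any other external particle. We use the weights
\begin{equation}
w_{ik}=\chi_{ik}\,s_{ik}^{-m}\Big/\sum_{\{j,l\}\ne\{a,b\}}s_{jl}^{-m},\qquad m=1,2,\dots
\label{weights}
\end{equation}
For incoming $i$ we set $\chi_{ik}=1$. For outgoing $i$, $\chi_{ik}=1-\chi_{ki}$ is a smooth function of $E_k/E_i$ that equals one below $1/2$. The choice $m=1$ is partial fractioning, and $m\to\infty$ selects the smallest invariant. We also admit \emph{localized} weights, in which the ratio in (\ref{weights}) is replaced by a smooth partition of unity, built from ratios of invariants, that vanishes unless $s_{ik}<2\min s_{jl}$. In each sector we introduce soft and collinear variables of the type used in \cite{FKS},
\begin{equation}
u=\frac{s_{ak}+s_{bk}}{s},\qquad T=\frac{s_{ik}}{Q^2}=uv^2,\qquad
F(u,v)=uv\sum_{i,k}\frac{w_{ik}\,d\sigma_R}{du\,dv}.
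\end{equation}
Thus $u$ is the energy of $k$ in the partonic centre-of-mass frame, in units of $\sqrt s/2$. The invariant mass cut has $Q^2=s$, but any smooth positive $Q^2$ is allowed, as needed for $N$-jettiness.

Subtraction turns $1/u$ and $1/v$ into plus distributions and gives the NLO cross section $\NLO$ without approximation. One-cut-off slicing evaluates
\begin{equation}
\Sigma(y)=\int\frac{du}{u}\frac{dv}{v}\,F(u,v)\,\theta(uv^2-y)
\end{equation}
and adds an analytic part from which all terms vanishing with $y$ have been dropped. That part is a polynomial in $\ln y$, and by construction the sum $\sigma(y)$ tends to $\NLO$. Two-cut-off slicing requires all invariants to exceed $\delta_c s$, and also $u>\delta_s$ if $k$ is a gluon. A program that keeps some vanishing terms in its analytic part shifts the results below by those known terms.

Sharp cuts call for one assumption. Let $\varphi$ be the azimuth of $k$ about $p_i$, so that $(v,\varphi)$ are polar coordinates for its direction. We call the cuts \emph{regular} if two conditions hold near every point with $uv=0$:
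\begin{itemize}
\item[(i)] The product of $f_af_bS$ and the couplings is a finite sum of terms $g\prod_r\theta(c_r)$, where $g$ and the $c_r$ are smooth in these coordinates.
\item[(ii)] In each term, those of the functions $u$, $v$, $c_r$ that vanish at the point have linearly independent differentials there.
\end{itemize}
A factor $\theta(c_r)$ may be replaced by any function of $c_r$ and of the scale $\mu$ that is bounded, together with each of its $\mu$-derivatives, by an integrable function of $c_r$. This covers the edges of the photon window and end-point factors such as $(1-x)^\beta$. Elsewhere the densities are taken to be smooth.

Our main result is that for regular cuts and every $K\geq1$
\begin{equation}
\boxed{\;\sigma(y)-\NLO=\sum_{n=1}^{K-1}y^{n/2}\,(A_n+B_n\ln y)+\cO\big(y^{K/2}\ln y\big)\;}
\label{main}
\end{equation}
with
\begin{equation}
\begin{aligned}
A_n&=-\frac{U_n}{n}, & B_n&=0\qquad(n\ {\rm odd}),\\
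A_{2j}&=-\frac{U_{2j}}{2j}-\frac{V_j}{j}-\frac{F_{j,2j}}{2j^2},\qquad &
B_{2j}&=\frac{F_{j,2j}}{2j}.
\end{aligned}
\label{coeff}
\end{equation}
Here $F_{jn}$ is the Taylor coefficient of $u^jv^n$ in $F$, and
\begin{equation}
U_n=\frac{1}{n!}\frac{\partial^n}{\partial v^n}\,\fp_0\frac{du\,F}{u^{1+n/2}}\bigg|_{v=0},\qquad
V_j=\frac{1}{j!}\frac{\partial^j}{\partial u^j}\,\fp_0\frac{dv\,F}{v^{1+2j}}\bigg|_{u=0}.
\label{UV}
\end{equation}
The finite part $\fp_0$ is the limit of $\int_\lambda$ as $\lambda\to0$, after negative powers of $\lambda$ and $\ln\lambda$ have been dropped. Every coefficient is therefore a four-dimensional integral of derivatives of the tree-level integrand over exactly collinear or exactly soft configurations.

The proof starts with the smoothness of the matrix element. When $T$ is small and $w_{ik}S\ne0$, the $N$ final partons other than $k$ are hard and separated from each other and from the beams. A tree-level propagator carries either a sum $P$ of at least two final momenta, or the momentum $p_a-P=P'-p_b$, where $P$ and $P'$ are complementary non-empty sums. In the first case $P^2>0$ unless $P$ consists of $k$ and one other parton. In the second case, with $p_a$ along the plus direction, $(p_a-P)^2\le-P'^+P^-<0$ unless $P$ or $P'$ is $k$ alone. Only the denominators $s_{jk}$ can therefore vanish. A diagram contains at most one of them, because $k$ ends on a single vertex.

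The spin-summed numerators are polynomials. Away from the direction of $p_j$, the ratio $s_{jk}/u$ is smooth and positive. Hence $u^2v^4|\cM|^2$ is smooth near $v=0$ as a function of $u$, of the direction of $k$ and of the other variables. Collinear factorization gives $|\cM|^2=\cO(1/s_{ik})$ \cite{CS}. This smooth function thus vanishes to second order at $v=0$ for $u>0$, and by continuity also for $u=0$. It follows that
\begin{equation}
u^2v^2|\cM|^2\ \text{ is smooth in }(u,v,\varphi)\text{ and invariant under }(v,\varphi)\to(-v,\varphi+\pi).
\label{smooth}
\end{equation}
The invariance holds because both pairs label the same direction. The phase space is $u\,du\,v\,dv\,d\varphi$ times a smooth measure. Apart from the cuts, $w_{ik}\,d\sigma_R$ is then $(du/u)(dv/v)$ times a smooth density.

If a soft $k$ approaches another direction $p_j$, we use polar coordinates about $p_j$ and count the polar angle among the $c_r$. There $w_{ik}$ cancels the collinear pole, and the conclusion is the same. It also holds for any partial fraction decomposition into terms with denominators $s_{ik}$ or $s_{ik}(s_{ik}+s_{jk})$ and smooth numerators.

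We now apply the standard Mellin method for asymptotic expansions \cite{Mellin}:
\begin{equation}
\Sigma(y)=\int_{1-i\infty}^{1+i\infty}\frac{d\nu}{2\pi i}\,\frac{y^{-\nu}}{\nu}\,M(\nu),\qquad
M(\nu)=\int du\,dv\;u^{\nu-1}v^{2\nu-1}F(u,v).
\label{mellin}
\end{equation}
The set $uv=0$ is compact. We cover it by finitely many charts and insert a partition of unity. The rest of phase space has $T$ bounded below and adds a constant to $\Sigma$. By (ii), the functions among $u,v,c_r$ that vanish at the centre of a chart can be taken as coordinates. The cuts then stay fixed while the vanishing variables $u$ or $v$ are varied. There are three kinds of chart.
\begin{itemize}
\item Around $u=v=0$, integration over the other coordinates gives a smooth $F(u,v)$ of compact support.
\item Around $v=0$, $u>0$, the integral $\int du\,u^{\nu-1}F$ is smooth in $v$ and entire in $\nu$. In the coordinate $v'=\sqrt T$, the contribution to $M$ is $\int dv'\,v'^{2\nu-1}h(v')$ with a smooth $h$ of compact support.
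\item Around $u=0$, $v>0$, the integral $\int dv\,v^{2\nu-1}F$ is smooth in $u$ and entire in $\nu$. The contribution to $M$ is $\int dT\,T^{\nu-1}h(T)$, again with a smooth $h$ of compact support.
\end{itemize}
In all three cases, repeated integration by parts continues $M$ meromorphically to the whole plane. It also shows that $M$ decays faster than any power of ${\rm Im}\,\nu$ in vertical strips.

For a smooth $h$ with Taylor coefficients $h_n$,
\[
\int_0 dx\,x^{\epsilon-n-1}h(x)=\frac{h_n}{\epsilon}+\fp_0 dx\,x^{-n-1}h(x)+\cO(\epsilon),
\]
and the pole is absent if $n$ is not an integer. Applying this to both variables gives
\begin{equation}
M\Big(\epsilon-\frac n2\Big)=\frac{U_n}{2\epsilon}+\cO(1)\quad(n\ {\rm odd}),\qquad
M(\epsilon-j)=\frac{F_{j,2j}}{2\epsilon^2}+\frac{V_j+\frac12U_{2j}}{\epsilon}+\cO(1).
\label{poles}
\end{equation}
We move the contour in (\ref{mellin}) to ${\rm Re}\,\nu=-K/2-1/4$, where the integral is $\cO(y^{K/2+1/4})$. The pole at $\nu=0$ gives a polynomial in $\ln y$. Since $\sigma(y)\to\NLO$, this polynomial, the constant and the analytic part add up to exactly $\NLO$. Near $\nu=\epsilon-j$ we have $y^{-\nu}/\nu=-(y^j/j)[1+\epsilon(1/j-\ln y)+\dots]$. The remaining residues are therefore those of (\ref{coeff}), which proves (\ref{main}).

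A cut on the smallest invariant has extra boundaries where two invariants are equal. If these are regular too, (\ref{main}) applies as it stands. Even if they are not, $A_1$ and $B_2$ are the same as for localized weights, with a remainder $\cO(y)$. Indeed, the two prescriptions differ only for soft $k$ away from all hard directions. In such a chart the density is $du/u$ times a function that is smooth in $u$. Each cut has the form $uh>y$ with a positive Lipschitz function $h$. The chart thus contributes a logarithm, a constant and $\cO(y)$.

The two-cut-off method follows from this. For small $\rho=\delta_c/\delta_s$ and localized weights, its gluon sectors differ from those of one-cut-off slicing at $y=\delta_c$ by the removal of the region $u<\delta_s$, $uv^2>\delta_c$. Its quark sectors carry the cut on the smallest invariant. Near the origin we write the gluon part of $F$ as $F^g=F^g_0(v)+uF^g_1(v)+\cO(u^2)$. The removed integral is
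\[
\int_{\sqrt\rho}\frac{dv}{v}\Big[F_0^g(v)\ln\frac{v^2}{\rho}+\delta_sF_1^g(v)\Big(1-\frac{\rho}{v^2}\Big)\Big]+\cO(\delta_s^2\ln\rho).
\]
At $u=0$ the measurement does not depend on the direction of $k$, so $F_0^g$ is even by (\ref{smooth}). In the charts with $v>0$, the upper limit $u=\delta_s$ and the lower limit $T=\delta_c$ can be expanded separately. With $L=\partial_u\,\fp_0 dv\,F^g/v\,|_{u=0}$ we find
\begin{equation}
\begin{aligned}
\sigma(\delta_s,\delta_c)-\NLO={}&A_1\sqrt{\delta_c}-\tfrac12F^g_{02}\,\rho-\delta_s\big[L-\tfrac12F^g_{10}(1+\ln\rho)\big]\\
&+\cO\big(\delta_s\sqrt\rho+\delta_c|\ln\delta_c|+\delta_s^2|\ln\rho|+\rho^2\big).
\end{aligned}
\label{two}
\end{equation}
The existence of terms in $\delta_c/\delta_s$ is known from \cite{HO2}. The first term is the same as in the one-cut-off method.

\section{Three-Jet Cross Sections}
\label{sec:3}

For $N\ge3$, cuts on jet energies, angles and masses are given by functions $c_r$ that are smooth in the direction of $k$ itself, and not only in polar coordinates. This includes the $E_T$ ordering of the jets, since their transverse energies are not tied to each other at Born level. The charts can then be chosen invariant under $(v,\varphi)\to(-v,\varphi+\pi)$. By (\ref{smooth}), the integral over $\varphi$ is even in $v$, and all odd $U_n$ vanish. For regular cuts of this kind only integer powers remain:
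\begin{equation}
\sigma(y)-\NLO=B_2\,y\ln y-\big(B_2+\tfrac12U_2+V_1\big)\,y+\cO(y^2\ln y).
\label{three}
\end{equation}

Regularity is generic in the following sense. Suppose that the jets are kept more than $2R$ apart and that the scale is a smooth function. The only built-in boundaries are then the special values of $x_a$ and $x_b$ and the circle of radius $R$ around one jet, and these are independent. Sard's theorem, applied on each of their intersections within $u=0$, $v=0$ and $u=v=0$, shows that smooth cuts $g_r>t_r$ are regular for almost every set of thresholds $t_r$.

We now express $B_2$ through Born amplitudes. We take weights with $w_{ik}=1+\cO(v^4)$ near $u=v=0$. These are $m\ge2$, localized weights, and the cut on the smallest invariant. For $m=1$, $B_2$ depends on the choice of partial fractions and is given by (\ref{coeff}).

With a light-like reference vector $q$ and a unit vector $e_\perp(\varphi)$ orthogonal to $p_i$ and $q$, we write
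\[
k=\xi\Big(p_i+\frac{t\,q}{2p_i\cdot q}+\sqrt t\,e_\perp\Big),\qquad s_{ik}=\xi t,\qquad
\frac{d^3k}{2E_k(2\pi)^3}=\frac{\xi\,d\xi\,dt}{16\pi^2}\,\frac{d\varphi}{2\pi}.
\]
Let $d\Omega$ be $dx_a\,dx_b$ times the on-shell measures of the $N$ hard final partons. It includes the flavour sum and symmetry factors, but not momentum conservation. Let $\Psi_i(p,k)=Q^2f_af_bS/(2s)$ for $k$ near $p_i$. If $\mu$ depends on the event, the couplings are differentiated along with $\Psi_i$ below. By (\ref{poles}), $B_2$ is the coefficient of the double pole of $M$ at $\nu=-1$. In the present variables $M$ contains the factor $\xi^{\nu+1}t^\nu$, so
\begin{equation}
B_2=\frac{1}{16\pi^2}\sum_i\int d\Omega\;[\xi^{-1}t^0]\,
\big\langle\Psi_i\,(2\pi)^4\delta^4\,|\cM|^2\big\rangle_\varphi .
\label{extract}
\end{equation}
The square bracket extracts a coefficient, and the angle brackets average over $\varphi$.

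If $k$ is a gluon, we need the Low--Burnett--Kroll theorem in the form with shifted momenta \cite{LBK}:
\begin{equation}
|\cM|^2=-4\pi\alpha_s\sum_{j\ne l}W_{jl}(k)\,B_{jl}(\tilde p)+\cO(\xi^0),\qquad
W_{jl}(k)=\frac{p_j\cdot p_l}{p_j\cdot k\;p_l\cdot k}.
\end{equation}
Here $B_{jl}=\langle\cM_0|{\bf T}_j\cdot{\bf T}_l|\cM_0\rangle$ is the spin-summed, colour-correlated Born term. Only the legs $j$ and $l$ are shifted,
\[
\tilde p_j=p_j\pm\frac12\Big(k+\frac{p_l\cdot k}{p_j\cdot p_l}\,p_j-\frac{p_j\cdot k}{p_j\cdot p_l}\,p_l\Big),
\]
and likewise with $j\leftrightarrow l$. The upper sign applies to outgoing legs. The shifted momenta are on shell to first order and carry the total momentum exactly. We can therefore absorb $(2\pi)^4\delta^4$ into $B_{jl}(\tilde p)$, and we call the product ${\cal B}_{jl}(\tilde p)$.

The order $\xi^{-1}$ in (\ref{extract}) comes from the part of $\Psi_i{\cal B}_{jl}$ that is linear in $k$. We thus need the vectors $C^\mu_{i;jl}=[\xi^{-1}t^0]\langle W_{jl}\,k^\mu\rangle_\varphi$. If $j,l\ne i$, we simply put $t=0$. If $l=i$, we may choose $q=p_j$, since the double pole of each term is independent of the coordinates. Then $W_{ji}=2/(\xi^2t)$. This gives
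\begin{equation}
C^\mu_{i;jl}=W_{jl}(p_i)\,p_i^\mu\quad(j,l\ne i),\qquad
C^\mu_{i;ji}=C^\mu_{i;ij}=\frac{p_j^\mu}{p_i\cdot p_j},
\end{equation}
and the gluon contribution is
\begin{equation}
B_2^g=-\frac{\alpha_s}{4\pi}\sum_i\sum_{j\ne l}\int d\Omega\;C^\mu_{i;jl}\,
\frac{\partial}{\partial k^\mu}\Big[\Psi_i(p,k)\,{\cal B}_{jl}(\tilde p)\Big]_{k=0}.
\label{Bg}
\end{equation}

For $E_T$-weighted recombination the derivative needs a comment. The jet variables $(E_T,\eta,\phi)$ change to first order by $k_T(1,\Delta\eta/E_T,\Delta\phi/E_T)$, which is not linear in $k$. In (\ref{Bg}) this change is replaced by the linear expression
\[
k_T\Big(\frac{\cosh\Delta\eta+\cos\Delta\phi}{2},\ \frac{\sinh\Delta\eta}{E_T},\ \frac{\sin\Delta\phi}{E_T}\Big).
\]
The two differ by $\cO(\xi t^{3/2})$ and by the term $k_T(\Delta\eta^2-\Delta\phi^2)/4$, whose azimuthal average vanishes at order $\xi t$. Neither difference contributes to (\ref{extract}).

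If $k$ is a quark or antiquark, the leading diagrams are those in which $k$ and an external leg $j$ meet at a vertex. They sum to $\bar u(k)X_j/s_{jk}$, where $X_j$ is independent of $k$. If $j$ is a gauge boson, $X_j$ begins with $(\gamma\cdot\varepsilon_j)(\gamma\cdot p_j)$. If $j$ is a fermion, $X_j=(\gamma\cdot J)\,u(p_j)$ with a conserved current $J$. In both cases $(\gamma\cdot p_j)X_j=0$. For one helicity of $k$ the amplitude therefore has the form
\[
\cM=\sqrt{4\pi\alpha_s}\,\sum_j\frac{{\cal A}_j}{\langle kj\rangle}+\cO(\sqrt\xi),
\]
and for the other helicity square spinor brackets appear. The coefficient ${\cal A}_j$ so defined is, up to a phase, $\sqrt2$ times the charge matrix of the vertex times the Born amplitude with $j$ replaced by the parent of $j$ and $k$.

We can write $|k\rangle=\sqrt\xi\,(|i\rangle+\zeta|q\rangle)$ with $|\zeta|^2\propto t$ and $\arg\zeta=\varphi$. The sum over $j$ is then $\xi^{-1/2}$ times a Laurent series in $\zeta$, and the term $j=i$ is a pure pole. Different powers of $\zeta$ do not interfere in the azimuthal average. Only the constant term contributes at order $t^0$, so that
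\begin{equation}
B_2^q=\frac{\alpha_s}{4\pi}\sum_i\int d\Omega\,(2\pi)^4\delta^4\;\Psi_i(p,0)\,
\bigg\|\sum_{j\ne i}\frac{{\cal A}_j}{\langle ij\rangle}\bigg\|^2 .
\label{Bq}
\end{equation}
The norm includes the sums and averages over colours and helicities, and the sum over the flavour of $k$. The complete coefficient is $B_2=B_2^g+B_2^q$. Leading logarithms for $N$-jettiness with jets were obtained earlier in other forms \cite{BLP,BIP}, with which we have not made a term-by-term comparison. Equations (\ref{Bg}) and (\ref{Bq}) display the dependence on the recombination scheme, the observable and the normalization $Q^2$.

Thrust in $e^+e^-$ annihilation tests both formulae. In (\ref{Bg}) there are two sectors and two orderings, with ${\bf T}_1\cdot{\bf T}_2=-C_F$. The derivative reduces to $(p_i\cdot p_j)^{-1}p_j\cdot\partial/\partial p_j$, which integration by parts turns into $-2/Q^2$. Hence $B_2^g=-8C_F(\alpha_s/4\pi)\sigma_0$. In (\ref{Bq}), the soft quark and the soft antiquark each give $2C_F$, so $B_2^q=4C_F(\alpha_s/4\pi)\sigma_0$. The spectrum contains $-B_2\ln\tau$. The two values reproduce Eqs.~(19) and (20) of \cite{Moult} separately.

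\section{Dijet Cross Sections}
\label{sec:4}

The ZEUS selection used in \cite{HKV} has $E_e=27.5$ GeV and $E_p=820$ GeV, and the photon energy fraction runs from $0.2$ or $0.5$ to $0.85$. The transverse energies $E_1,E_2$ of the two jets satisfy $E_{\max}>14$ GeV and $E_{\min}>11$ GeV, and $-1<\eta_{1,2}<2$. The scale is $\mu=E_{\max}$. We take $R=1$ and $Q^2=s$, and we consider measurements $S(E_{\max},E_{\min})$ whose rapidity cuts are symmetric under exchange of the jets.

Dijets are special because $E_1=E_2$ throughout the Born phase space. If $k$ is merged into a jet, that jet has the larger or an equal transverse energy, by the triangle inequality, and no ordering boundary arises. If $k$ is not merged, transverse momentum conservation gives
\begin{equation}
E_1^2-E_2^2=k_T\,c_0,\qquad c_0=-\frac{\vec k_T}{k_T}\cdot(\vec p_{T1}-\vec p_{T2}).
\label{order}
\end{equation}
Near a beam, the ordering function $c_0$ is smooth in polar coordinates only.

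We first verify that the ZEUS cuts are regular. At $u=0$ the zeros of $c_0$ lie at an azimuthal distance $\pi/2>R$ from both jets, so they never meet a jet boundary. Both of these boundaries are crossed transversally by changing the direction of $k$ (its azimuth, if $v=0$). No other cut function depends on this variable on the set $uv=0$.

The other cut functions there are the common transverse energy $p$, the rapidities, and
\[
x_a=\frac{p\,(e^{-\eta_1}+e^{-\eta_2})}{2E_e},\qquad x_b=\frac{p\,(e^{\eta_1}+e^{\eta_2})}{2E_p}.
\]
For hard emission along a beam, the momentum fraction of that beam is instead an independent coordinate. Let all bin edges be rational, with the edges in $E_{\max}$ between 14 and 100 GeV. If $p$ lies on an edge, then $x_b<0.91$. Since all partial derivatives of $x_a$ are non-zero, independence can fail only if $p$, $\eta_1$, $\eta_2$ and $x_a$ lie on edges together. By the Lindemann--Weierstrass theorem this requires $\eta_1=\eta_2=0$, and hence $p=23.375$ GeV. If $p$ does not lie on an edge, we use that any three of $\eta_1,\eta_2,x_a,x_b$ are independent. For all four to lie on edges we would need $e^{\eta_1+\eta_2}=E_p/(x_aE_e)$, which the same theorem excludes. The expansion (\ref{main}) thus holds for every such bin that has no edge at $23.375$ GeV, including the total cross section.

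To isolate the half-integer powers, we write for unmerged $k$
\[
S(E_{\max},E_{\min})=S_++{\rm sgn}(c_0)\,S_-,\qquad S_\pm=\tfrac12\big[S(E_1,E_2)\pm S(E_2,E_1)\big].
\]
The dependence of the densities and couplings on $\mu$ is included in $S$ for this purpose. The argument of Sect.~\ref{sec:3} applies to $S_+$ and to the final-state sectors. They give integer powers only, and (\ref{Bg}) and (\ref{Bq}) hold with $S_+$ in the beam sectors. The factor ${\rm sgn}(c_0)$ changes sign under $(v,\varphi)\to(-v,\varphi+\pi)$. The term with $S_-$ is therefore odd in $v$ near the beams, and it is the source of all odd $U_n$.

In the sector $i=a$ we have $k_T^2=s_{ak}s_{bk}/s=su^2v^2(1-v^2)$. If $\varphi$ is measured from jet 1, then (\ref{order}) gives $E_1-E_2=-k_T\cos\varphi+\cO(v^2)$. Hence
\[
{\rm sgn}(c_0)\,S_-=\tfrac12\sqrt s\,uv\,|\cos\varphi|\;{\cal K}S+\cO(v^2),\qquad
{\cal K}=\frac{\partial}{\partial E_{\max}}-\frac{\partial}{\partial E_{\min}},
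\]
where ${\cal K}S$ is taken at $E_{\max}=E_{\min}=p$. For sharp cuts the expansion holds in the sense of distributions, by regularity.

This factor is already of order $v$, so everything else can be taken in the collinear limit \cite{CS}. That limit is $(\alpha_s/\pi)(dv/v)\,dz\,P_{aa'}(z)\,d\varphi/2\pi$ times the Born cross section $d\hat\sigma_{ab}$, with $z=1-u$ and Born energy squared $\hat s=zs$. A spin correlation $\cos2\varphi$ would survive the weight $|\cos\varphi|$, but none is present. It would be proportional to the interference of two Born amplitudes that differ in one helicity. Every non-zero massless four-point tree amplitude has exactly two negative helicities, with all legs outgoing, so this interference vanishes.

Using $\langle|\cos\varphi|\rangle_\varphi=2/\pi$ in (\ref{UV}) and adding the two beams, we obtain
\begin{equation}
\boxed{\;A_1=-\frac{1}{\pi^2}\sum_{a,b}\int dx_a\,dx_b\,\sqrt{\hat s}\;
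{\cal K}\Big\{\alpha_s\,d\hat\sigma_{ab}\,\big(\tilde f_af_b+f_a\tilde f_b\big)\,S\Big\}\;}
\label{A1}
\end{equation}
with the modified densities
\begin{equation}
\tilde f_a(x)=\sum_{a'}\int_x^1\frac{dz}{z}\sqrt{\frac{1-z}{z}}\;P_{aa'}(z)\,f_{a'}\Big(\frac xz\Big).
\label{ftilde}
\end{equation}
The $P_{aa'}$ are the unregularized LO splitting functions, and the square root makes the integral converge at $z=1$. The photon enters through $\alpha_sP_{q\gamma}=3\alpha e_q^2[z^2+(1-z)^2]$ and $\tilde f_\gamma=0$. The operator ${\cal K}$ acts on $S$ and on $\mu$, at fixed Born kinematics. Since $w_{ak}=1+\cO(v^2)$ for all our weights, (\ref{A1}) does not depend on the partial fractioning.

Let $H(E;\mu)$ be the integral in (\ref{A1}), including the factor $1/\pi^2$, with ${\cal K}$ omitted and the $E_T$ cuts replaced by $\delta(p-E)$. It is positive for positive densities. For a bin $E_-<E_{\max}<E_+$ and $\mu=E_{\max}$,
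\begin{equation}
A_1=-H(E_-;E_-)+H(E_+;E_+)-\int_{E_-}^{E_+}dE\;\frac{\partial H(E;\mu)}{\partial\mu}\bigg|_{\mu=E}.
\label{bin}
\end{equation}
The last term is formally of higher order in $\alpha_s$, and it is absent for $\mu=(E_1+E_2)/2$. With that scale, the cross section above a leading-jet threshold has $A_1=-H<0$. Slicing then approaches the NLO result from below, at a rate of exactly $\sqrt y$, although the neglected terms are usually described as $\cO(y)$ \cite{KK,HKV}. By (\ref{two}), the two slicing methods share this term, so it cancels in a comparison between them at $\delta_c=y$.

A threshold on $E_{\min}$ reverses the sign. If the cuts and the scale involve only the average transverse energy, then $S_-=0$ and all half-integer powers disappear. This is the dijet counterpart of the findings of \cite{ET,SS} for lepton and photon pairs.

A simple model illustrates the size of the effect. Take $f\propto x^{-3}$, keep only $P_{qq}$ and $P_{gg}$, and extend the integral (\ref{ftilde}) down to zero. It reduces to Beta functions, with $\tilde f_q/f_q=83\pi/96$ and $\tilde f_g/f_g=297\pi/128$. For $qg$ scattering at $\eta_1\approx\eta_2$, with $\sigma_{\rm LO}\propto E_-^{-4}$, $\alpha_s=0.16$ and the symmetric scale,
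\[
\frac{A_1\sqrt y}{\sigma_{\rm LO}}\approx-\frac{8\alpha_s}{\pi^2}\Big(\frac{83\pi}{96}+\frac{297\pi}{128}\Big)\sqrt y\approx-1.3\sqrt y .
\]
This is $-4\%$ at $y=10^{-3}$. It is an order-of-magnitude estimate and not a prediction for HERA.

The correction also need not be flat in rapidity. For direct photons, emission from the proton side enters $H$ with the factor $f_\gamma(x_a)$. At $E=14$ GeV, in the window $x_a>0.5$ and for $0<\eta_1<1$, this term vanishes for $\eta_2>\ln(28/27)$ and is non-zero just below that value.

\section{Remaining Uncertainties}
\label{sec:5}

Once the exponents and the powers of the logarithms are known, the cut-off dependence can be removed without computing any coefficient. The tool is Richardson extrapolation, a systematic version of the fits to zero cut-off that are in common use \cite{extrap}. Let $D\sigma(y)=\sigma(4y)$. Then $2^n-D$ annihilates $y^{n/2}$, and its square also annihilates $y^{n/2}\ln y$. With $m_n=1$ for odd $n$ and $m_n=2$ for even $n$, (\ref{main}) implies
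\begin{equation}
\prod_{n=1}^{K-1}\Big(\frac{2^n-D}{2^n-1}\Big)^{m_n}\sigma(y)=\NLO+\cO\big(y^{K/2}\ln y\big).
\end{equation}
For example,
\[
\tfrac19\big[32\,\sigma(y)-32\,\sigma(4y)+10\,\sigma(16y)-\sigma(64y)\big]=\NLO+\cO(y^{3/2}).
\]
For three jets the odd factors can be left out. A single run suffices, because the combination multiplies each real event by a step function of $T$. This factor is bounded by $\prod_n[(2^n+1)/(2^n-1)]^{m_n}<17$ for every $K$. The first eight factors give $16.1$, and the others add less than 2\%.

Our results have several limits. The series (\ref{main}) is asymptotic, and we do not claim that it converges. The constants in the error terms depend on the cuts and can grow for narrow bins or nearly irregular cuts. We have verified regularity for the ZEUS dijet selection, but not for the ZEUS three-jet selection. For two cut-offs we have given only the terms shown in (\ref{two}). The analysis is confined to NLO, and it does not reduce the scale and hadronization uncertainties estimated in \cite{HKV}.

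We have performed no numerical calculation, and we do not claim to have explained the particular differences seen in \cite{HKV}. The term (\ref{A1}) can reach their size. However, the cut-off values are not quoted there, and the $E_T$ spectra in that paper agree to 1--2\%. The question can be decided by rerunning the programs with cuts and scale defined through the average transverse energy, which removes this term. The 2\% offset in the LO three-jet results involves no singular region and cannot be a power correction.

\section{Conclusions}
\label{sec:6}

We have derived the difference between slicing and subtraction at NLO to all powers of the cut-off, for any number of jets, all partonic channels and regular cuts. The resolved channels are those of hadron collisions, so the result applies there as well. For three or more jets the difference starts at order $y\ln y$, with the coefficient given by (\ref{Bg}) and (\ref{Bq}) for a cut on the smallest invariant. For dijets ordered in transverse energy it starts at order $\sqrt y$, with the coefficient (\ref{A1}) in both slicing methods. Symmetric cuts and scales of the kind described above remove the half-integer powers, and a bounded reweighting removes any finite number of powers.

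\end{document}
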